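\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\ssc}{\mathrm{sc}}
\newcommand{\wh}{\widehat}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\title{Foundations of the Sc-Calculus:\\
Short Proofs of the Chain Rule\\ and of Corner Recognition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The differential geometry which Hofer, Wysocki and Zehnder set up in
\cite{HWZ1} rests on two theorems. The chain rule,
\cite[Theorem 2.16]{HWZ1}, says that $\ssc^1$-maps can be composed,
although each of them is differentiable only with the loss of one level
of regularity. The corner recognition theorem,
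\cite[Theorem 3.11]{HWZ1}, says that the order of a corner of an
M-polyfold is the same in all charts. We prove both theorems in full
generality, starting from the definitions. Each proof comes from one
observation.\\

\noindent $\bullet$ An $\ssc^1$-map preserves the convergence of
difference quotients, if the points converge on level $1$ and the
quotients on level $0$. Hypothesis and conclusion involve the same
levels, so this fact can be applied twice in succession.\\

\noindent $\bullet$ The boundary coordinates of one chart become, in a
second chart, nonnegative functions with linearly independent
differentials. At a corner of order $d$, at most $d$ such functions can
vanish.\\

The proof of the chain rule in \cite{HWZ1}, which is adapted to partial
quadrants in \cite{HWZ3}, first invokes the $C^1$-regularity of
$\ssc^1$-maps from level $1$ to level $0$. It then expands the remainder
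of the composition into two Banach space valued integrals and proves
uniform convergence for each integrand. For expositions of the theory
see \cite{HWZ4,FW,W}. The proof below needs no regularity result, no
integral, no expansion of the remainder and no uniform convergence. Its
only estimate is one mean value inequality, which concerns a single map.

The use of the compact inclusion to make normalized increments converge
is taken from \cite{HWZ1}. Testing a derivative on convergent difference
quotients is the classical idea of Hadamard differentiability, see
\cite{S,Z}, and our lemma is a version of it with two norms. Difference
quotients also give the chain rule in locally convex spaces,
\cite[Proposition 1.2.13]{GN}. The closest work in the setting of scales
is that of Gerstenberger \cite{Ge}, who obtains a chain rule for a
variant of the sc-calculus from a general theory of weak
differentiability.

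The proofs of corner recognition in \cite{HWZ1} and
\cite[Theorem 1.19]{HWZ2} work inside the local models. They analyze the
tangent spaces, construct paths in the model with prescribed velocity,
and compare the codimensions of two subspaces under the tangent
isomorphism. From these proofs we keep the approximation by regular
points and the vanishing of a derivative at a minimum. But we count
differentials of boundary defining functions, which are familiar from
manifolds with corners \cite{M}, and we do so in the ambient quadrant.
Tangent spaces of splicing cores, derivatives of the splicing
projections and the invertibility of tangent maps then drop out of the
argument.

Beyond the definitions we use only the Hahn--Banach theorem and calculus
in one variable.

\section{Sc-Calculus and Difference Quotients}

After recalling the notions of \cite{HWZ1} we prove the chain rule. We
allow partial quadrants as domains from the start, since they are needed
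for corners and cost no additional work. All Banach spaces are real.

\subsection{Sc-Structures and Sc-Smooth Maps}

An {\bf sc-Banach space} is a Banach space $E$ together with Banach
spaces $E=E_0\supset E_1\supset\cdots$ such that every inclusion
$E_{m+1}\to E_m$ is compact and $E_\infty=\bigcap_m E_m$ is dense in
every $E_m$. The norm on the {\bf level} $E_m$ is written
$\norm{\cdot}_m$, and the points of $E_\infty$ are called {\bf smooth}.
Direct sums are formed level by level, and all levels of $\R^k$ are
equal to $\R^k$.

A subset $C\subset E$ is a {\bf partial quadrant} if it corresponds to
$[0,\infty)^k\oplus Q$ under a linear map $E\to\R^k\oplus Q$ which is a
topological isomorphism on every level. Here $Q$ is an sc-Banach space,
and $k=0$ gives $C=E$. A relatively open subset $U\subset C$ has the
levels $U_m=U\cap E_m$, with the topology of $E_m$. Its {\bf tangent}
$TU$ has the levels $U_{m+1}\oplus E_m$. A map is of {\bf class}
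$\ssc^0$ if it sends each level continuously into the corresponding
level of its target.

\begin{defn}\label{sc1}
Let $U$ be relatively open in a partial quadrant $C\subset E$ and let
$F$ be an sc-Banach space. An $\ssc^0$-map $f:U\to F$ is of {\bf class}
$\ssc^1$ if there are bounded linear operators $Df(x):E_0\to F_0$, for
$x\in U_1$, with two properties.
\begin{itemize}
\item[(1)] For each $x\in U_1$,
$$
\frac{\norm{f(z)-f(x)-Df(x)(z-x)}_0}{\norm{z-x}_1}\to 0
\quad\text{as $z\to x$ in $U_1$.}
$$
\item[(2)] The formula $Tf(x,h)=(f(x),Df(x)h)$ defines an $\ssc^0$-map
$Tf:TU\to TF$.
\end{itemize}
\end{defn}

The operator $Df(x)$ is unique. Indeed, (1) determines it on
$C\cap E_1$, and this set spans the dense subspace $E_1$ of $E_0$. An
$\ssc^1$-map $f$ is of class $\ssc^{m+1}$ if $Tf$ is of class $\ssc^m$,
and it is {\bf sc-smooth} if it belongs to all these classes.

\subsection{The Chain Rule}

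We shall use the mean value inequality in the following form. For every
differentiable path $\gamma:[0,1]\to F_0$ there is an $s\in(0,1)$ with
\begin{equation}\label{mvi}
\norm{\gamma(1)-\gamma(0)}_0\leq\norm{\gamma'(s)}_0 .
\end{equation}
To see this, choose a functional $\ell$ of norm at most $1$ whose value
on $\gamma(1)-\gamma(0)$ is the left-hand side, and apply the ordinary
mean value theorem to $\ell\circ\gamma$.

\begin{defn}
Given points $x_n\in U_1$, numbers $t_n>0$ and $(x,h)\in U_1\oplus E_0$,
we write $(x_n,t_n)\rightsquigarrow(x,h)$ if
$$
x_n\to x\ \text{ in $E_1$}\qquad\text{and}\qquad
\frac{x_n-x}{t_n}\to h\ \text{ in $E_0$.}
$$
\end{defn}

\begin{lem}\label{quotients}
If $f:U\to F$ is of class $\ssc^1$, then
$$
(x_n,t_n)\rightsquigarrow(x,h)\quad\text{implies}\quad
(f(x_n),t_n)\rightsquigarrow Tf(x,h).
$$
\end{lem}

\begin{proof}
Since $f$ is $\ssc^0$, we have $f(x_n)\to f(x)$ in $F_1$. Since $U$ is
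relatively open in a convex set, the segment from $x$ to $x_n$ lies in
$U_1$ for large $n$. By property (1) the path
$$
\gamma(s)=t_n^{-1}f(x+s(x_n-x))-s\,Df(x)h
$$
is differentiable in $F_0$, and \eqref{mvi} provides a point $z_n$ on
the segment for which
$$
\norm{\frac{f(x_n)-f(x)}{t_n}-Df(x)h}_0\leq
\norm{Df(z_n)\frac{x_n-x}{t_n}-Df(x)h}_0 .
$$
The pairs $(z_n,(x_n-x)/t_n)$ converge to $(x,h)$ in $U_1\oplus E_0$.
Hence the right-hand side tends to $0$ by property (2).
\end{proof}

\begin{thm}[{\bf Chain Rule}]\label{chain}
Let $E$, $F$, $G$ be sc-Banach spaces, and let $U$ and $V$ be relatively
open subsets of partial quadrants in $E$ and $F$. If $f:U\to V$ and
$g:V\to G$ are of class $\ssc^1$, then so is $g\circ f$, and
$$
T(g\circ f)=Tg\circ Tf .
$$
\end{thm}

\begin{proof}
The maps $g\circ f$ and $Tg\circ Tf$ are $\ssc^0$, being compositions of
$\ssc^0$-maps. It remains to check property (1) at $x\in U_1$ for the
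bounded operator $L=Dg(f(x))\circ Df(x):E_0\to G_0$. If it fails, there
are $\varepsilon>0$ and $x_n\to x$ in $U_1$, with
$t_n:=\norm{x_n-x}_1>0$, such that
\begin{equation}\label{fail}
\norm{\frac{g(f(x_n))-g(f(x))}{t_n}-L\,\frac{x_n-x}{t_n}}_0
\geq\varepsilon\quad\text{for all $n$.}
\end{equation}
The vectors $(x_n-x)/t_n$ have norm $1$ in $E_1$, and $E_1\to E_0$ is
compact. So a subsequence satisfies $(x_n,t_n)\rightsquigarrow(x,h)$ for
some $h\in E_0$. Lemma \ref{quotients}, applied to $f$ and then to $g$,
gives
$$
(g(f(x_n)),t_n)\rightsquigarrow Tg(Tf(x,h))=(g(f(x)),Lh).
$$
Along the subsequence both terms in \eqref{fail} therefore converge to
$Lh$ in $G_0$, a contradiction.
\end{proof}

Induction on $m$, using the formula for $T(g\circ f)$, shows that the
classes $\ssc^m$ are closed under composition as well.

\section{Splicings and Corners}

We turn to M-polyfolds. A map on a local model is differentiated by
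extending it to a relatively open subset of a partial quadrant, and all
our arguments take place on these larger sets.

\subsection{Maps between Splicing Cores}

Let $V$ be relatively open in a partial quadrant of an sc-Banach space
$W$. An {\bf sc-smooth splicing} is a family of bounded linear
projections $\pi_v$, $v\in V$, of an sc-Banach space $E$ for which
$$
r:V\oplus E\to V\oplus E,\qquad r(v,e)=(v,\pi_v(e))
$$
is sc-smooth. Its {\bf splicing core} is the image of $r$, which is also
the fixed point set of $r$. A {\bf local model} is an open subset $O$ of
a splicing core. The set $\wh O=r^{-1}(O)$ contains $O$ and is
relatively open in a partial quadrant of $W\oplus E$. The data of a
second local model will carry primes.

\begin{defn}
An $\ssc^0$-map $f:O\to O'$ between local models is of {\bf class}
$\ssc^1$ if its extension $\wh f=f\circ r:\wh O\to W'\oplus E'$ is of
class $\ssc^1$ in the sense of Definition \ref{sc1}.
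\end{defn}

The extension $\wh f$ takes its values in $O'\subset\wh{O'}$, and $r'$
is the identity on $O'$. Thus for $f:O\to O'$ and $g:O'\to O''$,
\begin{equation}\label{hats}
r'\circ\wh f=\wh f\qquad\text{and}\qquad
\wh g\circ\wh f=\wh{g\circ f}.
\end{equation}

These identities yield the chain rule for local models,
\cite[Theorem 3.6]{HWZ1}. Up to the order of the factors, $TO$ is the
fixed point set of $Tr$ in $T\wh O$, and $Tf$ is the restriction of
$T\wh f$ to $TO$. Let $f$ and $g$ be of class $\ssc^1$ and apply Theorem
\ref{chain} to \eqref{hats}. The first identity shows
$Tf(TO)\subset TO'$. The second shows that $g\circ f$ is of class
$\ssc^1$ with $T(g\circ f)=Tg\circ Tf$.

\subsection{Recognition of Corners}

An {\bf M-polyfold} is a second countable Hausdorff space $X$ with a
maximal atlas of homeomorphisms from open subsets of $X$ onto local
models, whose transition maps are sc-smooth,
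\cite[Definition 3.8]{HWZ1}. We shall use only that the transition maps
are of class $\ssc^1$.

On a space $\R^k\oplus Q$ let $\lambda_1,\ldots,\lambda_k$ be the
coordinates of the first summand. For $x\in[0,\infty)^k\oplus Q$ put
$$
J(x)=\{j\mid\lambda_j(x)=0\},\qquad d(x)=\sharp J(x).
$$
Positive coordinates stay positive nearby, so
\begin{equation}\label{usc}
d(z)\leq d(x)\quad\text{for all $z$ sufficiently close to $x$ on level $0$.}
\end{equation}
Now let $\varphi$ be a chart of $X$ around $p$. Identify the partial
quadrant containing the parameter set $V$ with $[0,\infty)^k\oplus Q$.
Then $\varphi(p)$ lies in $[0,\infty)^k\oplus(Q\oplus E)$, and
$d_X(p)=d(\varphi(p))$ is called the {\bf degeneracy index} of $p$.

\begin{thm}[{\bf Corner Recognition}]\label{corner}
The number $d_X(p)$ depends neither on the chart nor on the
identification of the partial quadrant. Furthermore, $d_X\leq d_X(p)$ on
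some neighborhood of $p$.
\end{thm}

We deduce the theorem from a statement about quadrants, in which no
splicing occurs and no map has to be invertible.

\begin{prop}\label{count}
Let $U\subset[0,\infty)^k\oplus Q$ and
$U'\subset[0,\infty)^{k'}\oplus Q'$ be relatively open. Let $f:U\to U'$
and $g:U'\to U$ be $\ssc^1$-maps such that
$$
\lambda_j\circ g\circ f=\lambda_j\quad\text{on $U$, for $j=1,\ldots,k$.}
$$
Then $d(x)\leq d(f(x))$ for every $x\in U$.
\end{prop}

\begin{proof}
Replace the $Q$-component of $x$ by a nearby point of the dense subspace
$Q_1$. This leaves $d(x)$ unchanged, and by \eqref{usc} and the
continuity of $f$ it does not increase $d(f(x))$. So we may assume
$x\in U_1$, and then $y=f(x)\in U_1'$. Consider the $d(x)$ bounded
functionals
$$
\mu_j=\lambda_j\circ Dg(y):\R^{k'}\oplus Q'\to\R,\qquad j\in J(x).
$$
They are linearly independent, because Theorem \ref{chain} gives
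$\mu_j\circ Df(x)=\lambda_j$.

Let $u$ be a vector in $Q_1'$, or the $i$-th basis vector of $\R^{k'}$
with $i\notin J(y)$. Then $y+tu\in U_1'$ for small $t$ of either sign.
For $j\in J(x)$ the function $t\mapsto\lambda_j(g(y+tu))$ is nonnegative
and vanishes at $t=0$, so its derivative there, $\mu_j(u)$, is zero.
Since $Q_1'$ is dense in $Q'$, every $\mu_j$ is a linear combination of
the $d(y)$ coordinates $\lambda_i'$, $i\in J(y)$. Hence $d(x)\leq d(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{corner}]
Take two charts $\varphi$ and $\varphi'$ around $p$, possibly equal,
each with an identification of its partial quadrant. Let $\Phi:O\to O'$
be the transition map in these coordinates and let $\Psi=\Phi^{-1}$. The
extensions $\wh\Phi:\wh O\to\wh{O'}$ and $\wh\Psi:\wh{O'}\to\wh O$ are
of class $\ssc^1$, and by \eqref{hats},
$$
\wh\Psi\circ\wh\Phi(v,e)=(v,\pi_v(e)).
$$
The coordinates $\lambda_j$ depend on $v$ alone, so this composition
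preserves them. Proposition \ref{count} yields
$d(\varphi(p))\leq d(\varphi'(p))$, and exchanging the charts gives
equality. The last assertion of the theorem is \eqref{usc}, read in any
chart.
\end{proof}

\begin{rem}
The argument also covers the local models of
\cite[Theorem 1.19]{HWZ2}, and the tame retracts of \cite{HWZ4} (see
\cite[Definition 2.8]{FH}). There $O$ is the image of an sc-smooth
retraction $r$ of a relatively open subset of $[0,\infty)^k\oplus Q$,
and it has two properties.
\begin{itemize}
\item[(a)] Every $x\in O$ is a limit of smooth points of $O$ with the
same value of $d$.
\item[(b)] At a smooth point $x\in O$, the image of $Dr(x)$ has a
complement on which all $\lambda_j$, $j\in J(x)$, vanish.
\end{itemize}
Both are contained in the definition used in \cite{HWZ2}. For tame
retracts (b) is part of the definition, and (a) follows from the
condition $d\circ r=d$ by approximating the $Q$-component of $x$ by
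smooth points and applying $r$.

Given an sc-diffeomorphism $\Phi:O\to O'$ and $x\in O$, run the proof of
Proposition \ref{count} with $f=\Phi\circ r$ and
$g=\Phi^{-1}\circ r'$, so that $g\circ f=r$ and $g(f(x))=x$. Property
(a) lets us assume that $x$ is smooth. The chain rule now gives
$\mu_j\circ Df(x)=\lambda_j\circ Dr(x)$, and by (b) these functionals,
$j\in J(x)$, are still linearly independent. The rest of the proof is
unchanged. Thus $d(x)\leq d(\Phi(x))$, and equality follows by symmetry.
\end{rem}

\end{document}
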